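\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\nrm}[1]{\lVert #1\rVert}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}

\title[Convergent Hodge theory and Hilbert's 21st problem]
{Convergent Hodge Theory of the Fundamental Group\\ and Hilbert's 21st Problem on Smooth Varieties}
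\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Morgan, the Malcev Lie algebra of a smooth complex variety has a presentation by weighted homogeneous relations. We prove that the formal change of variables in this theorem can be chosen convergent. The same polynomial equations then describe all representations of the fundamental group, in any Banach algebra, that lie within a fixed distance of the trivial one. At the trivial representation, this makes the theorems of Goldman--Millson and Kapovich--Millson uniform in the rank.

We apply this to Hain's generalisation of Hilbert's 21st problem, which we solve near the trivial representation on every smooth variety. A small representation is the monodromy of a small integrable logarithmic form if and only if it annihilates $h^{0,1}$ convergent noncommutative series. Neither the series nor the size of the neighbourhood depends on the rank.
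\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Hilbert's 21st problem asks which representations of the fundamental group of a punctured sphere occur as the monodromy of a Fuchsian system
\[
  dU=U\omega,\qquad \omega=\sum_i y_i\,\frac{dx}{x-s_i},\qquad y_i\in\Mat_N(\C).
\]
Bolibruch found that some do not \cite{AB94}. On the other hand, Lappo-Danilevsky \cite{LD53} had shown that all representations close to the trivial one do. He expanded the monodromy as a convergent series in the noncommuting variables $y_i$, and inverted this series.

Hain \cite{Hai86} posed the problem in general. Let $X=\Xb\setminus D$ be the complement of a simple normal crossings divisor in a connected compact K\"ahler manifold; every connected smooth quasi-projective variety has this form. The task is to characterise the monodromy representations of the integrable forms
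\[
  \omega\in H^0(\Xb,\Omega^1(\log D))\otimes\Mat_N(\C),\qquad \omega\wedge\omega=0.
\]
Hain solved it for unipotent representations, and near the trivial representation under the hypothesis $W_1H^1(X)=0$, extending work of Aomoto \cite{Aom78} and Golubeva \cite{Gol80}. The hypothesis fails for every curve of positive genus. Without it there are too few logarithmic forms, and to our knowledge no counterpart of Lappo-Danilevsky's theorem has been available.

Such a counterpart needs noncommutative coordinates near the trivial representation that are adapted to Hodge theory. Two kinds of result come close:
\begin{itemize}
\item Morgan \cite{Mor78}, following \cite{DGMS75} in the compact case, presented the Malcev Lie algebra of $\pi_1(X)$ with generators of weights $1,2$ and homogeneous relations of weights $2,3,4$. This treats all ranks at once, but it is \emph{formal}.
\item Goldman--Millson \cite{GM88} and Kapovich--Millson \cite{KM98} showed that the germ of $\Hom(\pi_1(X),\GL_N)$ at the trivial representation is a quadratic, respectively weighted homogeneous, cone. This is analytic, but the passage from formal to convergent is made \emph{one rank at a time}, with no control of the radius.
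\end{itemize}
In this paper we obtain convergence in all ranks at once, including infinite rank, and deduce the local solution of Hain's problem.

\subsection{Main result}

Fix $o\in X$ and generators $\gamma_1,\dots,\gamma_m$ of $\Gamma=\pi_1(X,o)$. For a Banach algebra $B$ and a representation $\rho\colon\Gamma\to B^\times$ we put
\[
  |\rho|=\max_i\nrm{\rho(\gamma_i)-1},
\]
and if $|\rho|<1$ we write $\log\rho=(\log\rho(\gamma_i))_i\in B^m$. Choose a basis $e_1,\dots,e_n$ of $H^1(X,\C)$ adapted to Deligne's bigrading. Give the noncommuting variable $z_i$ the Hodge type $(p_i,q_i)$ of $e_i$, which is $(1,0)$, $(0,1)$ or $(1,1)$. A noncommutative series is \emph{convergent} if its coefficients grow at most exponentially with the length of the word.

\begin{introthm}[Theorem \ref{mainthm}]\label{A}
There are bihomogeneous Lie polynomials $R=(R_1,\dots,R_{b_2})$ in $z$, whose bidegrees are the Hodge types of $H^2(X,\C)$, convergent Lie series $u=(u_1,\dots,u_m)$ and $v=(v_1,\dots,v_n)$, and $\varepsilon>0$, such that the following holds for every Banach algebra $B$.
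\begin{enumerate}
\item If $z\in B^n$ satisfies $\nrm z\le\varepsilon$ and $R(z)=0$, then $\gamma_i\mapsto\exp u_i(z)$ defines a representation $\rho_z$ of $\Gamma$, and $v(\log\rho_z)=z$.
\item If $\rho\colon\Gamma\to B^\times$ satisfies $|\rho|\le\varepsilon$, then $z=v(\log\rho)$ satisfies $R(z)=0$, and $\rho(\gamma_i)=\exp u_i(z)$ for all $i$.
\end{enumerate}
If $D=\emptyset$, then $R(z)=\sum_{i,j}(e_i\cup e_j)\,z_iz_j$.
\end{introthm}

Nilpotent algebras give back a presentation as in Morgan's theorem, and matrix algebras give the cones of \cite{GM88,KM98} on a ball whose radius is independent of $N$. The uniformity has consequences that concern the group alone.

\begin{introcor}[Corollary \ref{groupcor}]\label{B}
There is $\varepsilon>0$ with the following properties.
\begin{enumerate}
\item For every $N$, an irreducible component of $\Hom(\Gamma,\GL_N)$ that contains a point with $|\rho|<\varepsilon$ also contains the trivial representation.
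\item An element of $\C\Gamma$ that lies in all powers of the augmentation ideal is annihilated by every representation with $|\rho|<\varepsilon$, in every Banach algebra.
\end{enumerate}
\end{introcor}

Theorem \ref{A} is an archimedean counterpart of Litt's theorem \cite{Lit18} that the weight grading converges in an $\ell$-adic completion of the group ring. Banach completions of $\C\Gamma$ were studied by Pridham \cite{Pri17}. Recently Cao--Deng--Hacon--P\u{a}un \cite{CDHP26} constructed convergent deformations of certain local systems of finite rank on open K\"ahler manifolds.

The proof starts from Chen's power series connections \cite{Che77}, with the exponential bounds familiar from homotopy transfer \cite{Tu14}. These give convergent equations $\kappa=0$ compatible with the Hodge filtration. The conjugate complex structure gives a second system $\kappa'=0$. The difficulty is that membership of a series in a formal ideal gives no bound on the coefficients that witness it, so Morgan's theorem cannot be used to simplify either system. We show instead that $\kappa$ and $\kappa'$ agree up to a small \emph{relative} error. After a nonlinear Birkhoff factorisation, the Hodge degrees in $\kappa$ are bounded above and those in $\kappa'$ are bounded below, and a Fourier estimate forces both to have the zero set of their common leading term. Reading opposite filtrations as the two halves of a Laurent series is the twistor viewpoint of Deligne and Simpson \cite{Sim97}.

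\subsection{The generalised Riemann--Hilbert problem}

The classes $e_i$ with $p_i=1$ are represented by a basis $\eta_i$ of $H^0(\Xb,\Omega^1(\log D))$. Following \cite{Hai86}, consider the algebra of formal series in noncommuting variables $y_i$, modulo the closed ideal generated by the quadratic relations which say that $\sum\eta_iy_i$ is integrable. Let $\theta$ be the monodromy of $\sum\eta_iy_i$ with values in this algebra. For a series $f$ in variables $t_1,\dots,t_m$ put $\theta(f)=f(\log\theta(\gamma_1),\dots,\log\theta(\gamma_m))$. Let $\C\{t\}_r$ be the algebra of series $\sum f_wt^w$ with $\sum|f_w|r^{|w|}<\infty$.

\begin{introthm}[Theorem \ref{RH} and Proposition \ref{residues}]\label{C}
There are $r,c,\varepsilon>0$ such that for every Banach algebra $B$ and every $\rho\colon\Gamma\to B^\times$ with $|\rho|\le\varepsilon$ the following are equivalent:
\begin{enumerate}
\item $\rho$ is the monodromy of an integrable form $\sum\eta_iy_i$ with $\nrm y\le c$;
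\item $f(\log\rho)=0$ for every $f\in\C\{t\}_r$ with $\theta(f)=0$;
\item $v_i(\log\rho)=0$ for every $i$ such that $e_i$ has type $(0,1)$.
\end{enumerate}
If $B=\Mat_N(\C)$, they are also equivalent to:
\begin{enumerate}\setcounter{enumi}{3}
\item $\rho$ is the monodromy of an integrable logarithmic form whose residues have all their eigenvalues in the strip $|\mathrm{Re}|<\frac12$.
\end{enumerate}
The form in \textup{(1)} or \textup{(4)} is unique, and equals $\sum_{p_i=1}\eta_i\,v_i(\log\rho)$.
\end{introthm}

Condition (2) is the convergent version of Hain's criterion for unipotent representations. If $W_1H^1(X)=0$ then (3) is empty, and we recover the earlier existence theorems. If $X$ is compact then (4) places no restriction on the form. We make no claim about representations far from the trivial one.

\subsection{Structure of the paper}

In \S\ref{sec:series} we collect estimates for convergent series and prove the factorisation lemma.

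In \S\ref{sec:kuranishi} we construct the series $\kappa$ and $\kappa'$ and bound their Hodge degrees.

In \S\ref{sec:holonomy} we compare both with $\Gamma$, and prove Theorem \ref{A} and Corollary \ref{B}.

In \S\ref{sec:RH} we prove Theorem \ref{C}, and show by example that it needs both the infinite series and the bound on the residues.

\section{Convergent noncommutative series}\label{sec:series}

This section contains the elementary analysis used later. Banach algebras are complex and unital, with $\nrm1=1$. Tuples carry the maximum norm, and $\hot$ is the projective tensor product. A finite dimensional space $V$ comes with a basis, so that elements of $V\otimes B$ are tuples.

Constants $C$, constants implied by $O(\cdot)$, and the meaning of ``small'' may depend on $(\Xb,D)$ and on the auxiliary choices we make. \emph{They never depend on the Banach algebra.}

\subsection{Series and evaluation}

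\begin{defn}
For a Banach space $V$ and $r>0$, let $V\{z\}_r$ be the Banach space of series $f=\sum_wf_wz^w$, indexed by words in $z_1,\dots,z_n$ and with $f_w\in V$, for which
\[
  \nrm f_r=\sum_w\nrm{f_w}\,r^{|w|}<\infty.
\]
A series is \emph{convergent} if it lies in some $V\{z\}_r$. It has \emph{order} $\ge k$ if $f_w=0$ for $|w|<k$. It is a \emph{Lie series} if its part of each length $k$ lies in $V\otimes\mathrm{Lie}_k(z)$, where $\mathrm{Lie}_k(z)$ is the degree $k$ part of the free Lie algebra.
\end{defn}

If $y\in B^n$ and $\nrm y\le r$, then $f(y)=\sum f_w\otimes y^w$ is an element of $V\hot B$ of norm at most $\nrm f_r$. Note that $\C\{z\}_r$ is itself a Banach algebra, and that $\nrm f_\delta=O(\delta)$ if $f$ is convergent of order $\geq1$. Hence convergent series of order $\ge1$ can be composed, and composition commutes with evaluation at small tuples. A composite of Lie series is a Lie series.

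\begin{lem}\label{lipschitz}
Let $f\in V\{z\}_r$ have order $\ge2$. If $y,y'\in B^n$ have norm at most $\delta\le r/2$, then
\[
  \nrm{f(y)-f(y')}\le 2r^{-2}\nrm f_r\cdot\delta\,\nrm{y-y'}.
\]
\end{lem}
\begin{proof}
For a word of length $k$ we have $\nrm{y^w-y'^w}\le k\delta^{k-1}\nrm{y-y'}$, and $k\delta^{k-1}r^{-k}\le2\delta r^{-2}$ for $k\ge2$.
\end{proof}

\subsection{Inverses and Birkhoff factorisation}

Give $z_i$ a degree $p_i\ge0$, and let $p(w)$ be the sum of the degrees of the letters of $w$. An $n$-tuple of series is \emph{tangent to the identity} if it equals $z$ up to terms of order $\ge2$. The first part of the next lemma is the usual inverse function theorem; see \cite[\S2]{vG23} for a version on normed spaces.

\begin{lem}\label{birkhoff}
Let $\varphi$ be an $n$-tuple of convergent Lie series that is tangent to the identity.
\begin{enumerate}
\item The compositional inverse of $\varphi$ consists of convergent Lie series.
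\item There are tuples $\alpha,\beta$ of convergent Lie series, tangent to the identity, with $\varphi\circ\alpha=\beta$, such that $\alpha_i$ contains only words with $p(w)\le p_i$ and $\beta_i-z_i$ contains only words with $p(w)>p_i$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $\varphi=z+\varphi_2$. For (1) let $\Pi$ be the identity on $(\C\{z\}_\delta)^n$. For (2) let $\Pi$ be the projection which keeps, in the $i$th entry, the words with $p(w)\le p_i$. In both cases $\Pi$ has norm at most $1$, fixes $z$, and preserves Lie series.

Apply Lemma \ref{lipschitz} with $B=\C\{z\}_\delta$. For small $\delta$ it shows that
\[
  \alpha\longmapsto z-\Pi\varphi_2(\alpha)
\]
is a contraction of the closed set of tuples of Lie series with $\nrm\alpha_\delta\le2\delta$. The fixed point $\alpha$ is tangent to the identity and satisfies $\Pi\alpha=\alpha$. Moreover $\varphi\circ\alpha=z+(1-\Pi)\varphi_2(\alpha)$. This proves (2). It also proves (1), since a formal right inverse of $\varphi$ is a two-sided inverse.
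\end{proof}

\section{Logarithmic Kuranishi series}\label{sec:kuranishi}

We now construct a convergent family of connections on $X$, and record how the equations for their flatness interact with the mixed Hodge structure on $H^k=H^k(X,\C)$.

\subsection{The logarithmic Dolbeault complex}

Let $A^{p,q}$ be the space of smooth $(0,q)$-forms on $\Xb$ with values in the bundle $\Omega^p(\log D)$. Then $A=\bigoplus A^{p,q}$ is a graded commutative algebra with differential $d=\partial+\db$, filtered by $F^pA=\bigoplus_{p'\ge p}A^{p',\bullet}$. It contains the algebra $E$ of smooth forms on $\Xb$.

We use the following results of Deligne \cite[\S\S1.2, 3.1, 3.2]{Del71}, whose proofs need only that $\Xb$ is compact K\"ahler.
\begin{enumerate}
\item[(H1)] Restriction to $X$ identifies the cohomology of $A$ with $H^\bullet$, and $F$ induces the Hodge filtration. The spectral sequence of $F$ degenerates at $E_1$. In particular, holomorphic logarithmic forms are closed, and $H^0(\Xb,\Omega^1(\log D))\cong F^1H^1$.
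\item[(H2)] The weights of $H^k$ lie in $[k,2k]$, its Hodge types $(p,q)$ satisfy $0\le p,q\le k$, and $W_kH^k$ is the image of $H^k(\Xb,\C)$. The subspace $W_3H^2$ consists of the classes whose double residues vanish on all intersections of two components of $D$.
\item[(H3)] There is a bigrading $H^k=\bigoplus I^{p,q}$ that splits both $F$ and $W$ and satisfies
\[
  \overline{I^{q,p}}\subset I^{p,q}\oplus\bigoplus_{p'<p,\ q'<q}I^{p',q'}.
\]
\end{enumerate}
For (H3) see also \cite[Theorem 2.13]{CKS86}. Since $W_0H^1=0$, we have $\overline{I^{q,p}}=I^{p,q}$ in $H^1$. The summands $I^{1,0}$ and $I^{0,1}$ are represented by the holomorphic and antiholomorphic $1$-forms on $\Xb$.

Let $A_l$ be the completion of $A$ in the Sobolev norm of order $l$, and fix $l>\dim_\C X+1$. Then the product on $A_l$ is bounded, and $A_l$ embeds continuously in the sections of class $C^1$.

\begin{lem}\label{contraction}
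There are maps $\iota\colon H^k\to A^k$, $\pi\colon A^k\to H^k$ and $h\colon A^k\to A^{k-1}$ that preserve $F$ and have the following properties.
\begin{enumerate}
\item The map $\iota$ chooses closed representatives, $\pi$ sends a closed form to its class, and $1-\iota\pi=dh+hd$.
\item The map $\pi$ is bounded on $A_l$, and $h\colon A_{l'}\to A_{l'+1}$ is bounded for all $l'\ge l$.
\item The map $\iota$ sends $F^1H^1$ to holomorphic logarithmic forms, and $I^{0,1}$ to antiholomorphic forms on $\Xb$. In particular $\iota(W_1H^1)\subset E^1$.
\item We have $\pi(E^1\wedge A^1)\subset W_3H^2$.
\end{enumerate}
\end{lem}
\begin{proof}
Hodge theory for the bundles $\Omega^p(\log D)$ gives a contraction $(\iota_0,\pi_0,h_0)$ of $(A,\db)$ onto the space $\mathcal H$ of harmonic forms. It preserves $p$, and $h_0$ gains one derivative. The operator $h_0\partial$ raises $p$, so it is nilpotent, and it is bounded on each Sobolev space. By the perturbation lemma \cite{Cra04}, the maps
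\[
  \tilde\iota=\sum_k(-h_0\partial)^k\iota_0,\qquad
  \tilde\pi=\pi_0\sum_k(-\partial h_0)^k,\qquad
  \tilde h=\sum_k(-h_0\partial)^kh_0
\]
contract $(A,d)$ onto $\mathcal H$ equipped with some differential. This differential vanishes, because $\dim\mathcal H=\dim H^\bullet$ by (H1). The three maps preserve $F$, so they identify $\mathcal H$ and $H^\bullet$ as filtered spaces. They satisfy (1) and (2).

Define $\iota$ on $H^1$ by (3), and let $\iota=\tilde\iota$ in the other degrees. To define $\pi$, choose a point in each connected component of each intersection of two components of $D$, lying on no third component. If $x_1,x_2$ are local equations of the two components, take the coefficient of $d\log x_1\wedge d\log x_2$ at this point. These coefficients form a bounded map $\Res\colon A^2_l\to\C^Y$, where $Y$ is the set of chosen points. It vanishes on $E^1\wedge A^1$. On a closed form it equals $(2\pi i)^{-2}$ times the periods over small tori around the points, as one sees by shrinking the tori. So $\Res$ descends to $H^2$, where its kernel is $W_3H^2$ by (H2).

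Choose $\sigma\colon\C^Y\to I^{2,2}$ such that $\sigma\Res$ is the identity on $I^{2,2}$. Put
\[
  \pi=\tilde\pi+\sigma\Res\,(1-\tilde\iota\tilde\pi)\quad\text{on }A^2,
\]
and $\pi=\tilde\pi$ in the other degrees. The correction vanishes on closed forms and takes values in $F^2H^2$. The $I^{2,2}$-component of $\pi$ is $\sigma\Res$, which gives (4).

Finally let $h=(1-\iota\pi)\tilde h+\tilde h(\tilde\iota-\iota)\tilde\pi$. It preserves $F$ and gains one derivative. The image of $\tilde\iota-\iota$ consists of exact forms, on which $d\tilde h$ is the identity. Hence
\[
  dh+hd=(1-\iota\pi)(1-\tilde\iota\tilde\pi)+(\tilde\iota-\iota)\tilde\pi=1-\iota\pi.\qedhere
\]
\end{proof}

\subsection{The Kuranishi series}

Let $a_1,\dots,a_n$ be variables with bidegrees $(p_i,q_i)$, and write $a=\sum e_ia_i$. For small $r$, the contraction principle in $A^1_l\{a\}_r$ gives a solution with $\nrm\omega_r=O(r)$ of
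\begin{equation}\label{kuranishi}
  \omega=\iota a-h(\omega\wedge\omega).
\end{equation}
Its coefficients are determined by the recursion
\[
  \omega_{a_i}=\iota e_i,\qquad \omega_w=-\sum_{w=w'w''}h(\omega_{w'}\wedge\omega_{w''})\quad(|w|\ge2),
\]
where $w'$ and $w''$ are nonempty. They are therefore smooth. Since $\omega\wedge\omega=\frac12[\omega,\omega]$, the series $\omega$ is a Lie series.

\begin{defn}
The \emph{Kuranishi series} is the convergent Lie series $\kappa=\pi(\omega\wedge\omega)$. It has coefficients in $H^2$ and order $\ge2$.
\end{defn}

\begin{lem}\label{curvature}
Let $a\in B^n$ with $\nrm a\le\varepsilon$, where $\varepsilon$ is small. Then the curvature $\Theta=d\omega(a)+\omega(a)\wedge\omega(a)$ satisfies
\[
  \Theta=\iota\kappa(a)+O(\varepsilon\nrm{\kappa(a)})\qquad\text{in }A^2_l\hot B.
\]
\end{lem}
\begin{proof}
Write $\omega=\omega(a)$. By \eqref{kuranishi} it lies in $A_{l+1}\hot B$, so $\Theta\in A_l\hot B$. Differentiating \eqref{kuranishi} gives
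\[
  \Theta=(1-dh)(\omega\wedge\omega)=\iota\kappa(a)+hd(\omega\wedge\omega)
  =\iota\kappa(a)+h(\Theta\wedge\omega-\omega\wedge\Theta).
\]
The last term is $O(\varepsilon\nrm\Theta)$. For small $\varepsilon$ this first gives $\nrm\Theta=O(\nrm{\kappa(a)})$, and then the claim.
\end{proof}

We write $(p(w),q(w))$ for the bidegree of a word, and call $p(w)+q(w)$ its \emph{weight}.

\begin{lem}\label{degrees}
For every word $w$ we have $\omega_w\in F^{p(w)}A^1$ and
\[
  \kappa_w\in F^{p(w)}H^2\cap W_{p(w)+q(w)}H^2.
\]
\end{lem}
\begin{proof}
The statements about $F$ follow by induction from the recursion. The statement about $W$ is empty in weights $\ge4$, and $\kappa_w=0$ if $|w|<2$. If $|w|\ge2$ and $w$ has weight $2$, then $\kappa_w$ is the class of a product of two closed forms in $E^1$, so it lies in $W_2$. If $w$ has weight $3$, then in every factorisation $w=w'w''$ one factor is a single letter of weight $1$. Thus $\kappa_w\in\pi(E^1\wedge A^1)\subset W_3$.
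\end{proof}

\subsection{The conjugate series}

The conjugate complex structure on $\Xb$ is also K\"ahler. It gives the same space $X$, the same weight filtration, and the Hodge filtration $\overline F$. The basis $e_i$ is still adapted to the bigrading of $H^1$, now with types $(q_i,p_i)$. Repeating the construction with variables $b_1,\dots,b_n$ gives series $\omega'(b)$ and $\kappa'(b)$. We keep the bidegree $(p_i,q_i)$ for $b_i$.

Choose a basis of $H^2$ adapted to the original bigrading, with types $(P_j,Q_j)$. Let $\kappa_j$ and $\kappa'_j$ denote the components of $\kappa$ and $\kappa'$ in this basis.

\begin{prop}\label{triangular}
The series $\kappa_j$ contains only words with $p(w)\le P_j$, whereas
\[
  \kappa'_j=R_j+(\text{words with }p(w)>P_j)
\]
for a Lie polynomial $R_j$ that is bihomogeneous of bidegree $(P_j,Q_j)$.
\end{prop}
\begin{proof}
The first claim restates $\kappa_w\in F^{p(w)}$. For the second, let $w$ have bidegree $(p,q)$. Lemma \ref{degrees} for the conjugate structure, followed by (H3), gives
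\[
  \kappa'_w\in\overline F^q\cap W_{p+q}
  =\bigoplus_{q'\ge q,\ p'+q'\le p+q}\overline{I^{q',p'}}
  \ \subset\ I^{p,q}\oplus\bigoplus_{p'<p}I^{p',\bullet}.
\]
So $w$ can occur in $\kappa'_j$ only if $(p,q)=(P_j,Q_j)$ or $p>P_j$. Let $R_j$ be the part of bidegree $(P_j,Q_j)$. There are finitely many words of this bidegree, and a bihomogeneous part of a Lie series is again Lie.
\end{proof}

\section{Holonomy and homogeneous equations}\label{sec:holonomy}

In this section we relate $\kappa$ and $\kappa'$ to the relations of $\Gamma$. Knowing that the three systems have the same solutions would not be enough, so we keep track of their sizes at points that are not solutions.

\subsection{Holonomy}

Represent the $\gamma_i$ by smooth loops that are constant near their ends. Choose finitely many words $r_k$ in the $\gamma_i^{\pm1}$, and smooth null-homotopies $\sigma_k$ of the corresponding loops in $X$. They define a finite $2$-complex $K$ with one vertex and a map $K\to X$. We require this map to be bijective on $\pi_1$ and surjective on $H_2$. This can be arranged because $X$ has the homotopy type of a finite complex: start from a presentation of $\Gamma$, and add spheres, for which $r_k$ is the empty word.

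Let $\delta\colon C^1\to C^2$ be the cellular differential of $K$ with complex coefficients, so $C^1=\C^m$. Then $H^1=\ker\delta$, and $H^2$ injects into the cokernel of $\delta$. For a $2$-form $\xi$ on $X$ put $\int\xi=(\int_{\sigma_k}\xi)_k\in C^2$. We can thus choose linear maps
\[
  \lambda\colon C^1\to H^1,\qquad \mu\colon C^2\to H^2
\]
such that $\lambda$ is the identity on $H^1$, $\mu\delta=0$, and $\mu\int\xi=[\xi]$ for closed $\xi$. The relations of $\Gamma$ give convergent series
\[
  \Phi(t)=\bigl(r_k(e^{t_1},\dots,e^{t_m})-1\bigr)_k=\delta t+(\text{order}\ge2).
\]
A small tuple $t$ satisfies $\Phi(t)=0$ exactly when $\gamma_i\mapsto e^{t_i}$ is a representation.

The holonomy of a $B$-valued $1$-form $\omega$ along a path is the final value $T$ of the solution of $dU=U\omega$ with initial value $1$. It is multiplicative under concatenation. If the curvature vanishes, it defines the monodromy $\Gamma\to B^\times$. Applying this to the series \eqref{kuranishi}, with $B=\C\{a\}_r$ for small $r$, gives convergent series
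\[
  g(a)=\bigl(\log T(\gamma_i)\bigr)_i.
\]
They are Lie series, since the holonomy of a form with values in Lie series is group-like \cite{Che77}. The linear part of $g$ is the inclusion $H^1\subset C^1$. So $\lambda g$ is tangent to the identity, and by Lemma \ref{birkhoff} it has a convergent inverse $\psi$. We define $g'$ and $\psi'$ in the same way from $\omega'$.

\begin{lem}\label{stokes}
For $\nrm a\le\varepsilon$ small,
\[
  \Phi(g(a))=O(\nrm{\kappa(a)}),\qquad \mu\Phi(g(a))=\kappa(a)+O(\varepsilon\nrm{\kappa(a)}).
\]
The same holds for $g'$ and $\kappa'$.
\end{lem}
\begin{proof}
Write $\sigma_k$ as a family of loops $\sigma_k(s_1,-)$ that is constant for $s_1=0$ and equals $r_k$ for $s_1=1$. Pull back $\omega=\omega(a)$ and its curvature $\Theta$ to the square. Let $U(s_1,s_2)$ solve $\partial_2U=U\omega(\partial_2)$ with $U(s_1,0)=1$. Then $Z=\partial_1U-U\omega(\partial_1)$ satisfies
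\[
  \partial_2Z=Z\omega(\partial_2)+U\Theta(\partial_1,\partial_2),\qquad Z(s_1,0)=0,\qquad Z(s_1,1)=\partial_1U(s_1,1).
\]
Solving this equation and integrating in $s_1$ gives
\[
  T(r_k)-1=\int_0^1\!\!\int_0^1U\,\Theta(\partial_1,\partial_2)\,U^{-1}\,U(s_1,1)\,ds_2\,ds_1.
\]
The left side is $\Phi_k(g(a))$. As $\sigma_k$ has compact image in $X$, we have $U^{\pm1}=1+O(\varepsilon)$. Lemma \ref{curvature} now gives $\Phi(g(a))=\int\iota\kappa(a)+O(\varepsilon\nrm{\kappa(a)})$, and both claims follow.
\end{proof}

\begin{lem}\label{relators}
Let $t,t'\in B^m$ have norm at most $\varepsilon$, with $\varepsilon$ small, and suppose $\lambda t=\lambda t'$. Then
\[
  t-t'=O\bigl(\nrm{\Phi(t)-\Phi(t')}\bigr),\qquad
  \mu\Phi(t)-\mu\Phi(t')=O\bigl(\varepsilon\nrm{\Phi(t)-\Phi(t')}\bigr).
\]
\end{lem}
\begin{proof}
By Lemma \ref{lipschitz},
\[
  \Phi(t)-\Phi(t')=\delta(t-t')+O(\varepsilon\nrm{t-t'}).
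\]
The map $\delta$ is injective on $\ker\lambda$, so $\nrm{t-t'}\le C\nrm{\delta(t-t')}$. This gives the first estimate. Applying $\mu$ to the display removes the term $\delta(t-t')$ and gives the second.
\end{proof}

\begin{prop}\label{solutions}
If $a$ is small and $\kappa(a)=0$, then $\omega(a)$ is flat with monodromy $\gamma_i\mapsto\exp g_i(a)$. Conversely, if $t$ is small and $\Phi(t)=0$, then $a=\psi(\lambda t)$ satisfies $\kappa(a)=0$ and $g(a)=t$.
\end{prop}
\begin{proof}
The first statement follows from Lemma \ref{curvature}. For the second, let $\nrm t\le\varepsilon$, and note that $\lambda g(a)=\lambda t$. Lemmas \ref{stokes} and \ref{relators} give
\[
  \kappa(a)=\mu\Phi(g(a))-\mu\Phi(t)+O(\varepsilon\nrm{\kappa(a)})=O(\varepsilon\nrm{\kappa(a)}).
\]
Hence $\kappa(a)=0$ if $\varepsilon$ is small. Then $\Phi(g(a))=0=\Phi(t)$, and $g(a)=t$ by Lemma \ref{relators}.
\end{proof}

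\subsection{Comparing the two complex structures}

The two systems of coordinates are related by $\varphi=\psi'\circ\lambda g$. This is a tuple of convergent Lie series, tangent to the identity.

\begin{prop}\label{relative}
For $\nrm a\le\varepsilon$ small,
\[
  \kappa'(\varphi(a))=\kappa(a)+O(\varepsilon\nrm{\kappa(a)}).
\]
\end{prop}
\begin{proof}
Put $b=\varphi(a)$, $t=g(a)$ and $t'=g'(b)$, so that $\lambda t=\lambda t'$. Let $M=\nrm{\kappa(a)}+\nrm{\kappa'(b)}$. Lemma \ref{stokes} gives $\Phi(t)-\Phi(t')=O(M)$. Together with Lemma \ref{relators} it gives
\[
  \kappa(a)-\kappa'(b)=\mu\Phi(t)-\mu\Phi(t')+O(\varepsilon M)=O(\varepsilon M).
\]
For small $\varepsilon$ this implies $M\le4\nrm{\kappa(a)}$, which finishes the proof.
\end{proof}

Fix a factorisation $\varphi\circ\alpha=\beta$ as in Lemma \ref{birkhoff}, with respect to the Hodge degrees $p_i$. In the coordinates $z$ that it provides, the Kuranishi series can be replaced by the polynomials $R=(R_j)$ of Proposition \ref{triangular}.

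\begin{prop}\label{homogeneous}
For $\nrm z\le\varepsilon$ small,
\[
  \kappa(\alpha(z))=R(z)+O(\varepsilon\nrm{R(z)}).
\]
In particular, $\kappa(\alpha(z))=0$ if and only if $R(z)=0$.
\end{prop}
\begin{proof}
Let $k=\kappa\circ\alpha$ and $k'=\kappa'\circ\beta$. Substituting $\alpha$ into a word does not raise $p$. Substituting $\beta$ into a word returns that word, plus words of strictly larger $p$. By Proposition \ref{triangular}, the series $k_j$ therefore contains only words with $p(w)\le P_j$, and $k'_j-R_j$ contains only words with $p(w)>P_j$.

For $\zeta\in\C$ with $|\zeta|=1$ put $z_\zeta=(\zeta^{p_i}z_i)_i$, which has the same norm as $z$. Let $M=\sup_\zeta\nrm{k(z_\zeta)}$. Proposition \ref{relative} gives
\begin{equation}\label{circle}
  \nrm{k_j(z_\zeta)-k'_j(z_\zeta)}\le C\varepsilon M\qquad\text{for all }\zeta.
\end{equation}
The function of $\zeta$ in \eqref{circle} has an absolutely convergent Fourier series. By the first paragraph, the sum of its terms of degrees $0,\dots,P_j$ is exactly $k_j(z_\zeta)-\zeta^{P_j}R_j(z)$. Each Fourier coefficient has norm at most $C\varepsilon M$, and $P_j\le2$. Hence
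\begin{equation}\label{truncated}
  \nrm{k_j(z_\zeta)-\zeta^{P_j}R_j(z)}\le3C\varepsilon M\qquad\text{for all }\zeta.
\end{equation}
If $3C\varepsilon\le\frac12$, taking the supremum over $j$ and $\zeta$ gives $M\le2\nrm{R(z)}$. The claim is now \eqref{truncated} at $\zeta=1$.
\end{proof}

\subsection{The convergent presentation}

Define convergent Lie series by
\begin{equation}\label{uv}
  u=g\circ\alpha,\qquad v=\alpha^{-1}\circ\psi\circ\lambda.
\end{equation}

\begin{thm}\label{mainthm}
The polynomials $R$ and the series $u,v$ have the properties stated in Theorem \ref{A}.
\end{thm}
\begin{proof}
(1) Suppose that $z$ is small and $R(z)=0$. Then $\kappa(\alpha(z))=0$ by Proposition \ref{homogeneous}. By Proposition \ref{solutions}, $\gamma_i\mapsto\exp u_i(z)$ is a representation $\rho_z$. We have $\log\rho_z=u(z)$, and $v\circ u$ is the identity by \eqref{uv}.

(2) Suppose that $|\rho|$ is small. Then $t=\log\rho$ satisfies $\Phi(t)=0$. With $z=v(t)$ we have $\alpha(z)=\psi(\lambda t)$, so Proposition \ref{solutions} gives $\kappa(\alpha(z))=0$ and $u(z)=t$. Proposition \ref{homogeneous} then gives $R(z)=0$.

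None of the thresholds depends on $B$. If $D=\emptyset$, then every variable has weight $1$ and $H^2$ has weight $2$. So $R$ is the quadratic part of $\kappa'$, which is the cup product.
\end{proof}

\begin{cor}\label{groupcor}
There is $\varepsilon>0$ for which both statements of Corollary \ref{B} hold. In the first, $\Mat_N(\C)$ may carry any Banach algebra norm.
\end{cor}
\begin{proof}
Take a constant $\varepsilon_0$ as in Theorem \ref{mainthm}, so small that $\nrm u_{\varepsilon_0}<\infty$. Choose $\varepsilon\le\varepsilon_0$ such that $|\rho|<\varepsilon$ implies $\nrm{v(\log\rho)}\le\varepsilon_0/4$.

(1) The points of the given component that lie on no other component are dense in it. So we can choose such a point $\rho$ with $|\rho|<\varepsilon$. Let $z=v(\log\rho)$. For $|\zeta|<2$, the tuple $(\zeta^{p_i+q_i}z_i)_i$ has norm at most $\varepsilon_0$ and solves $R=0$. We obtain a holomorphic disc in $\Hom(\Gamma,\GL_N)$ through $\rho$ and the trivial representation. The disc lies in one irreducible component, which contains $\rho$ and is therefore the given one.

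(2) Let $f\in\C\Gamma$ lie in all powers of the augmentation ideal. Write its terms as words in the generators and substitute $\exp(\pm u_i)$ for $\gamma_i^{\pm1}$. This gives $\tilde f\in\C\{z\}_{\varepsilon_0}$ with $\rho_z(f)=\tilde f(z)$ for every solution $z$ of norm at most $\varepsilon_0$.

Let $B_k$ be the quotient of $\C\{z\}_{\varepsilon_0}$ by the closed ideal generated by $R$ and the words of weight $\ge k$. The classes of the variables form such a solution in $B_k$. The corresponding representation annihilates the $k$th power of the augmentation ideal, so $\tilde f$ vanishes in $B_k$. This holds for all $k\ge1$, so the part of $\tilde f$ of any fixed weight lies in the ideal of polynomials generated by $R$. Summing over the weights, we get $\tilde f(z)=0$ for every solution of norm at most $\varepsilon_0$, in every Banach algebra.
\end{proof}

\begin{rem}
Theorem \ref{A} places a restriction on the fundamental groups of smooth varieties. We do not know an example of a finitely presented group that satisfies the conclusion of Morgan's theorem but violates this convergent form of it.
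\end{rem}

\section{Logarithmic connections on the trivial bundle}\label{sec:RH}

We now return to Hain's problem. For a tuple $z$ indexed like the $e_i$, write $z=(z^+,z^-)$, where $z^+$ collects the entries with $p_i=1$ and $z^-$ those with $p_i=0$. Thus $z^-$ corresponds to the summand $I^{0,1}$. Recall that $\eta_i=\iota e_i$ when $p_i=1$.

\subsection{The criterion}

On the subspace $z^-=0$, the series of the previous sections become explicit.

\begin{lem}\label{holomorphic}
As series in variables $y$, we have
\[
  \omega(y,0)=\sum\eta_iy_i,\qquad \alpha(y,0)=(y,0),\qquad v(g(y,0))=(y,0).
\]
Moreover, $\alpha^-$ and the $(0,1)$-part of $\omega$ involve only the variables with $p_i=0$.
\end{lem}
\begin{proof}
A word in the variables $y$ has $p(w)=|w|$. By Lemma \ref{degrees}, $\omega_w\in F^2A^1=0$ if $|w|\ge2$, which gives the first identity. The second holds because $\alpha_i$ contains only words with $p(w)\le p_i\le1$. The third follows from $v\circ g=\alpha^{-1}$. The last statement follows from the same two degree bounds, since $F^1A^1=A^{1,0}$.
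\end{proof}

Put $G(y)=g(y,0)$. It is the logarithm of the holonomy of $\sum\eta_iy_i$. So $\theta(f)$ is the class of the formal series $f\circ G$ modulo the closed ideal generated by the coefficients of $(\sum\eta_iy_i)\wedge(\sum\eta_iy_i)$.

We fix the constants in the following order. Choose $r<\log2$ with $\nrm v_r<\infty$. Choose $c>0$ so small that $\nrm G_c\le r$, and that $\sum\eta_iy_i$ has residues of norm less than $\frac12$ whenever $\nrm y\le c$. Finally choose $\varepsilon$ so small that the results of \S\ref{sec:holonomy} apply, and that $|\rho|\le\varepsilon$ implies $\nrm{\log\rho}\le r$ and $\nrm{v(\log\rho)}\le c$.

\begin{thm}\label{RH}
For $|\rho|\le\varepsilon$, conditions \textup{(1)}, \textup{(2)} and \textup{(3)} of Theorem \ref{C} are equivalent. The tuple $y$ in \textup{(1)} equals $v^+(\log\rho)$.
\end{thm}
\begin{proof}
(1$\Rightarrow$2) We have $\log\rho=G(y)$. By Lemma \ref{holomorphic}, this already gives $v^+(\log\rho)=y$. Let $f\in\C\{t\}_r$ satisfy $\theta(f)=0$. Then $f\circ G$ has finite norm at radius $c$, and $f(\log\rho)=(f\circ G)(y)$. The integrability relations are homogeneous, so the part of $f\circ G$ of each length lies in the ideal they generate. Every such part vanishes at $y$, and hence so does their absolutely convergent sum.

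(2$\Rightarrow$3) By Lemma \ref{holomorphic} we have $v^-\circ G=0$. So the entries of $v^-$ are among the series allowed in (2).

(3$\Rightarrow$1) Write $z=v(\log\rho)=(y,0)$, so that $\nrm y\le c$ and $\alpha(z)=z$. By \eqref{uv} and Proposition \ref{solutions}, the form $\omega(z)=\sum\eta_iy_i$ is flat with monodromy $\rho$. The $\eta_i$ are closed, so flatness means $\omega(z)\wedge\omega(z)=0$.
\end{proof}

\subsection{Forms of arbitrary size}

In finite rank, the bound on the form can be replaced by a condition on its residues. We use the uniqueness of Deligne's extension \cite[Proposition II.5.4]{Del70}. Suppose that two holomorphic bundles on $\Xb$ carry flat logarithmic connections whose residues have eigenvalues in the strip $-\frac12\le\mathrm{Re}<\frac12$. Then any horizontal isomorphism between them over $X$ extends to an isomorphism over $\Xb$.

\begin{prop}\label{residues}
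After decreasing $\varepsilon$, independently of $N$, the following holds for $B=\Mat_N(\C)$ with any Banach algebra norm. For $|\rho|\le\varepsilon$, conditions \textup{(3)} and \textup{(4)} of Theorem \ref{C} are equivalent, and the form in \textup{(4)} is unique.
\end{prop}
\begin{proof}
Condition (3) implies (1), which implies (4) by the choice of $c$. Conversely, let $\omega_0$ be a form as in (4). Put $z=v(\log\rho)$ and $a=\alpha(z)$. The form $\omega=\omega(a)$ is flat with monodromy $\rho$. It lies in $A^1\otimes B$, since \eqref{kuranishi} and Lemma \ref{contraction}(2) improve its regularity indefinitely.

Consider the connection $s\mapsto ds-s\omega$ on row vectors. Its $(0,1)$-part is smooth and integrable on all of $\Xb$, so it defines a holomorphic bundle. In a local holomorphic frame the connection matrix is a smooth section of $\Omega^1(\log D)\otimes B$, and flatness makes it holomorphic. Up to sign and conjugation, its residues are the coefficients of the polar terms of $\omega$ along $D$. These have norm $O(\varepsilon)$, so their eigenvalues have modulus less than $\frac12$.

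Let $U_0$ and $U$ be the multivalued solutions of $dU_0=U_0\omega_0$ and $dU=U\omega$ with value $1$ at $o$. They have the same monodromy, so $S=U_0^{-1}U$ is single-valued on $X$. By Deligne's theorem $S$ extends smoothly to $\Xb$, and
\[
  \db S=S\,\omega^{0,1},\qquad S(o)=1.
\]

We now estimate in the supremum norm. By Lemma \ref{holomorphic},
\begin{equation}\label{antipart}
  \omega^{0,1}=\sum_{p_i=0}\iota(e_i)\,a_i+O(\nrm{a^-}^2),
\end{equation}
and the forms $\iota e_i$ in this sum are a basis of the harmonic $(0,1)$-forms on $\Xb$. Smooth functions on $\Xb$ satisfy $\sup|f-f(o)|\le C\sup|\db f|$, by the $L^p$ elliptic estimate and Sobolev embedding. Composing with linear functionals on $B$ gives the same inequality for $S$, with the same constant. Hence $S-1=O(\nrm{a^-}\sup\nrm S)$, and so $S-1=O(\nrm{a^-})$ for small $\varepsilon$.

Let $P$ be the projection onto harmonic $(0,1)$-forms. Since $P\db S=0$, we have
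\[
  P\omega^{0,1}=-P\bigl((S-1)\,\omega^{0,1}\bigr)=O(\nrm{a^-}^2).
\]
Comparison with \eqref{antipart} gives $\nrm{a^-}\le C\nrm{a^-}^2$, so $a^-=0$. As $a^-=\alpha^-(z)=z^-+O(\nrm{z^-}^2)$, it follows that $z^-=0$, which is (3). Finally, $\omega^{0,1}=0$ makes $S$ holomorphic, so $S=1$ and $\omega_0=\omega$.
\end{proof}

\subsection{The example of an elliptic curve}

We end by showing that two features of Theorem \ref{C} cannot be removed. Let $\Xb=\C/(\Z+\tau\Z)$ with coordinate $x$.

\begin{ex}
Take $D=\emptyset$, and let $\gamma_1,\gamma_2$ correspond to $1,\tau$. The form $y\,dx$ has monodromy $(e^y,e^{\tau y})$, so the criterion for a small representation reads
\[
  \log\rho(\gamma_2)=\tau\log\rho(\gamma_1).
\]
Most small characters violate it. However, $\theta$ is injective on $\C\Gamma$, because the functions $e^{(j+k\tau)y}$ with $j,k\in\Z$ are linearly independent. So the convergent series in condition (2) cannot be replaced by elements of the group algebra.
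\end{ex}

\begin{ex}
Take $D=\{s,s'\}$, where $s-s'$ is not a torsion point. For $k\ge1$, the line bundle $\mathcal O(ks-ks')$ is nontrivial of degree $0$. It therefore has a flat unitary connection with nontrivial monodromy $\rho_k$, and a subsequence of the $\rho_k$ tends to the trivial character. In the frame given by a meromorphic section with divisor $ks-ks'$, the connection is a logarithmic form with residues $\pm k$.

On the other hand, $\rho_k$ is trivial around $s$ and $s'$. A form as in condition (4) with monodromy $\rho_k$ would thus have residues $0$. It would be a holomorphic form on $\Xb$ with unitary monodromy, hence zero. So there are arbitrarily small monodromy representations that violate (3), and some bound on the residues is necessary.
\end{ex}

\end{document}
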